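\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ft}{\widetilde F}
\newcommand{\Pt}{\widetilde P}
\newcommand{\Lt}{\widetilde{\mathcal L}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
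\newcommand{\df}{{\rm d}f}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\RHom}{{\mathbf R}{\mathcal H}om}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}

\begin{document}
\title[Degeneration of pole order spectral sequences]
{Degeneration of pole order spectral sequences\\
for hypersurfaces with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For any reduced projective hypersurface with singular locus of dimension $\sigma$, we prove that the pole order spectral sequence degenerates at $E_{\sigma+2+e}$. Here $e$ is a local invariant measuring how far the logarithmic complex is from resolving $\D[s]h^s$, with $h$ a local equation. For strongly Euler-homogeneous hypersurfaces with finite logarithmic stratification we get $e=0$, and the degeneration holds also almost at $E_2$. This extends a theorem of M.~Saito on hyperplane arrangements of 4 variables, and needs neither freeness nor positive weights. Examples show that $E_{\sigma+2}$ is optimal for every $\sigma$ and every number of variables.
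\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
Let $Z\subset Y:=\PP^m$ be a reduced singular hypersurface, defined by a polynomial $f$ of degree $d$ in $n=m+1\ges3$ variables. Put
$$\Sigma:={\rm Sing}\,Z,\q\sigma:=\dim\Sigma,\q c:=m-\sigma\ges2.$$
The {\it pole order spectral sequence} of $f$ starts from the Koszul cohomology $E_1^j=H^j(\Om^{\bullet},\df\wedge)$ of the polynomial forms on $\C^n$, which vanishes for $j<c$. It computes the Milnor fiber cohomology with its pole order filtration, and thereby detects roots of the Bernstein-Sato polynomial, see \cite{Di}, \cite{DiSa}, \cite{nwh}. We write its differentials as $\ddd_r:E_r^{j-1}\to E_r^j$, recording only the degree of the forms. We say that it degenerates {\it almost at} $E_2$ if $E_2$ is finite-dimensional.
\sk
If $\sigma=0$, it degenerates at $E_2$ exactly when the singularities are weighted homogeneous, see \cite[Theorem 2]{wh} and \cite[Theorem 5.2]{DiSa}. For $n=4$, M.~Saito proved the degeneration at $E_3$, and almost at $E_2$, for strongly free, locally positively weighted homogeneous divisors \cite{nwh} and for essential hyperplane arrangements \cite[Theorem 1]{fourvar}. These results were prompted by a conjecture of Dimca and Sticlaru \cite{DiSt}. Their proofs combine degree bounds for logarithmic vector fields with a count of Euler characteristics. In this paper we treat all $n$ and all $Z$ by a different method.
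\sk
Let $h$ be a local equation of $Z$. The logarithmic complex $\Om_Y^{\bullet}(\log Z)[s]h^{s+1}$ induces a complex of $\D_Y[s]$-modules in degrees $0,\dots,m$, with an augmentation onto $\D_Y[s]h^s$. The substitution $t:s\mapsto s+1$ acts nilpotently on the cohomology sheaves $\K^i$ of the augmented complex, see (2.2). Let $e_i\ges0$ be the least integer such that the characteristic variety of $t^{e_i}\K^i$ has everywhere codimension $>i$ in $T^*Y{\times}\C$. Set $e_Z:=\sum_ie_i$.
\msn
{\bf Theorem~1.} {\it For any reduced hypersurface $Z$, the pole order spectral sequence degenerates at $E_{\sigma+2+e_Z}$. More precisely,}
$$\ddd_r:E_r^{j-1}\to E_r^j\q\hbox{\it vanishes for}\q r>j-c+e_Z.\leqno(1)$$
\ms
We call $Z$ {\it holonomic} if its logarithmic stratification \cite{SaK} is finite. Equivalently, the common zero set $\Lambda\subset T^*Y$ of the symbols of the logarithmic vector fields has dimension $m$. We call $Z$ {\it strongly Euler-homogeneous} if at each $y\in Z$ there is a germ of vector field $\xi$ with $\xi(y)=0$ and $\xi h=h$. Both conditions are used for instance in \cite{Wa}.
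\msn
{\bf Theorem~2.} {\it Assume $Z$ is holonomic.
\sk\noindent
{\rm(a)} If the annihilator of $h^s$ in $\D_Y\otimes\C(s)$ is locally generated by operators of order at most $\ell$, then $e_Z\les\ell-1$. So the spectral sequence degenerates at $E_{\sigma+\ell+1}$.
\sk\noindent
{\rm(b)} If $Z$ is strongly Euler-homogeneous, then $e_Z=0$, and the spectral sequence degenerates completely at $E_{\sigma+2}$ and almost at $E_2$.}
\ms
Every locally positively weighted homogeneous divisor satisfies the hypotheses of (b), see \cite[1.6]{BaSa}. So (b) contains the three degeneration theorems of Saito recalled above. These hypotheses do not force positive weights, see Remark~(2.3). The bound in (b) cannot be lowered in any degree:
\msn
{\bf Theorem~3.} {\it For all integers $2\les c<j\les n$, there is a reduced, locally positively weighted homogeneous hypersurface in $\PP^{n-1}$, with singular locus of codimension $c$, such that $\ddd_{j-c}:E_{j-c}^{j-1}\to E_{j-c}^j$ is nonzero.}
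\ms
For instance $\ddd_2\ne0$ for $f=(x^4+y^4+z^4)(x^4+w^4)$. We do not know whether holonomicity can be dropped from the degeneration statement in (b), or whether (1) is optimal when $\sigma$ and $e_Z$ are both positive. Our almost degeneration gives no explicit range of degrees. The ranges in \cite{fourvar} come from regularity bounds special to arrangements, which were extended to all logarithmic forms in \cite{Ba}, \cite{BaSa}.
\sk
To prove Theorem~1 we map the logarithmic complex to the quotient of the pole order filtration by the Hodge filtration, and show that this map vanishes in the derived category. The main point is to deform the exponent of $f$. After this deformation the vanishing follows from a count of codimensions of characteristic varieties.
\sk
Section 1 translates the problem into one about pole orders, and deforms the Hodge filtration. Section 2 defines and estimates $e_Z$. Theorems 1 and 2 are proved in Section 3, and Theorem 3 in Section 4.
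\bs\bs
\vbox{\centerline{\bf 1. Pole order and Hodge filtrations}
\bsn
In this section we express the degeneration by pole orders of primitives, and construct a flat deformation of the Hodge filtration. All sheaves are algebraic.}
\msn
{\bf 1.1.~Torsion and degeneration} (compare \cite{DiSa}). Let $\Om^j_k$ be the space of polynomial $j$-forms of degree $k$, where $\deg x_i=\deg\ddd x_i=1$. Set
$$K:=(\Om^{\bullet}[u],\delta),\q\delta:=u\,\ddd-\df\wedge,\q\deg u=d.$$
The pole order spectral sequence is that of the exact couple formed by $u:H(K)\to H(K)$ and $E_1=H(K/uK)$. Let $T^j\subset H^j(K)$ be the $u$-power torsion. The elements of $E_1^j$ which become boundaries under $\ddd_1,\dots,\ddd_r$ form the image of $\Ker\,u^r$. So all later differentials with target in degree $j$ vanish if and only if $T^j=\Ker\,u^r+uT^j$. Since the grading is bounded below, we get
$$\bigl(\ddd_{r'}:E_{r'}^{j-1}\to E_{r'}^j\ \hbox{is zero for all}\ r'>r\bigr)\iff u^rT^j=0.\leqno(1.1.1)$$
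The derived couple gives the exact sequence
$$uH^j(K)\buildrel u\over\to uH^j(K)\to E_2^j\to uH^{j+1}(K)\buildrel u\over\to uH^{j+1}(K).\leqno(1.1.2)$$
\msn
{\bf 1.2.~Passage to projective space.} For $\ga\in\frac1d\Z$, let $\OO_Yf^{-\ga}$ be the line bundle $\OO_Y(d\ga)$ with its sections written as $gf^{-\ga}$. We use the local equations $h=f/x^d$, with $x$ a linear form, so that $h^{-\ga}$ is a local generator.
\sk
Fix $\be\in(0,1]\cap\frac1d\Z$. The indices $\al,\ga$ will run over $\be+\Z$. The union $\M$ of the $\OO_Yf^{-\ga}$ is a left $\D_Y$-module. Put $P_\ga:=\OO_Yf^{-\ga}$ for $\ga>0$, and $P_\ga:=0$ otherwise. We place the de Rham complex $\DR(\M)$ in degrees $0,\dots,m$. Let $\DR_\al(P)$ be the subcomplex with terms $\Om_Y^i\otimes P_{\al+i}$, and use the same notation for other filtrations. Bott's vanishing theorem gives
$$\HH^i(Y,\DR_\al(P))=H^i\Gamma(Y,\DR_\al(P)).\leqno(1.2.1)$$
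The next lemma is essentially in \cite[Chapter 6]{Di}.
\msn
{\bf Lemma~1.2.} {\it For $j\ges2$, $H^j(K)$ is the direct sum of the $H^{j-1}\Gamma(Y,\DR_\al(P))$ over all $\be$ and $\al$. The action of $u$ is induced by the inclusions $\DR_\al(P)\subset\DR_{\al+1}(P)$.}
\msn
{\it Proof.} Remove $\Om^0_0[u]$ from $K$, which does not change $H^j$ for $j\ges2$. What remains is the direct sum of the subcomplexes $K_\al$ with terms
$$K_\al^j=\hbox{$\bigoplus$}_{a\ges0}\,\Om^j_{d(\al+j-1-a)}u^a,$$
where only positive degrees occur. Let $\iota$ be the contraction with $\sum x_i\dd_{x_i}$, and put $S^j_k:=\Om^j_k\cap\Ker\,\iota=\Gamma(Y,\Om_Y^j(k))$. For $k>0$ we have $\iota\ddd=k$ on $S^j_k$, and $\Om^j_k=S^j_k\oplus\ddd S^{j-1}_k$. Define a surjection $\rho:K^j_\al\to\Gamma(Y,\DR_\al(P))^{j-1}$ by
$$\rho(\om u^a):=\Gamma(k/d)\,(\iota\om)f^{-k/d}\q(\om\in\Om^j_k).$$
The Euler relations give $\ddd\rho=-\rho\delta$.
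\sk
Let $S\subset K_\al$ be the sum of the $S^j_ku^a$. For $0\ne v\in S$, the coefficient of the highest power of $u$ in $\delta v$ is a nonzero exact form. So $S\oplus\delta S$ is an acyclic subcomplex of $\Ker\,\rho$. Its codimension in $K_\al^j$ equals the dimension of the target of $\rho$. Hence it coincides with $\Ker\,\rho$, and Lemma~(1.2) follows.
\ms
Thus for $j\ges2$ the conditions in (1.1.1) are equivalent to the following one, for all $\be,\ga$:
$$\aligned&\hbox{Any $\om\in\Gamma(Y,\Om_Y^{j-1}\otimes P_\ga)$ which is exact in $\Gamma(Y,\DR(\M))$}\\&\hbox{has a primitive in $\Gamma(Y,\Om_Y^{j-2}\otimes P_{\ga+r-1})$.}\endaligned\leqno(1.2.2)$$
\msn
{\bf 1.3.~Hodge filtration.} The Milnor fiber is a cyclic covering of $Y\setminus Z$. The direct image on $Y$ of its constant Hodge module has $\M$ as a filtered direct factor, see \cite{MP1}. We denote the $p$-th step of this Hodge filtration by $F_{\be+p}$; it is zero for $p<0$. We use three known facts.
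\sk\noindent
(a) The maps $\HH^i(Y,\DR_\al(F))\to\HH^i(Y,\DR(\M))$ are injective. This is the strictness of projective direct images, see \cite[Theorem 2.14]{mhm}.
\sk\noindent
(b) The $\OO_Y$-linear complex $\G_\al:=\DR_\al(F)/\DR_{\al-1}(F)$ satisfies $\RHom_{\OO_Y}(\G_\al,\Om_Y^m)\in D^{\les0}$. Indeed, this dual is a direct factor of a graded piece of the de Rham complex of the dual Hodge module, placed in degrees $-m,\dots,0$, see \cite[2.4 and 5.1.13]{mhp}, \cite{mhm}.
\sk\noindent
(c) Let $V$ be the Kashiwara-Malgrange filtration on $\OO_Y(*Z)[s]h^s$, indexed so that $s+\lambda$ is nilpotent on ${\rm Gr}_V^\lambda$. Put
$$W_p:=\{g\in\OO_Y(*Z)[s]\mid\deg_sg\les p,\ gh^s\in V^\be\}.$$
Then $F_{\be+p}=\{g(-\be)h^{-\be}\mid g\in W_p\}$, by Musta\c{t}\u{a} and Popa \cite[Theorems A and A$'$]{MP2}.
\sk
The sheaf $W_p$ does not depend on $h$, by the uniqueness of $V$. Since $\be>0$, the $\D_Y[s]$-module $V^\be$ lies in the direct image of $\OO_Y$ by the graph embedding. This means that
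$$W_p\subset\hbox{$\sum$}_{i=0}^p\,\OO_Y\,s(s-1)\cdots(s-i+1)h^{-i}.\leqno(1.3.1)$$
Equality holds outside $\Sigma$, since $\be\les1$.
\msn
{\bf 1.4.~Deformation.} Let $A:=\C[\ep]_{(\ep)}$, and put
$$\OO_A:=\OO_Y\otimes_\C A,\q\Mt:=\M\otimes_\C A,\q\Pt_\ga:=P_\ga\otimes_\C A.$$
Each local equation defines a connection $\nabla_h:=\ddd+\ep\,\ddd h/h$ on $\Mt$. Let $\Ft_{\be+p}\subset\Mt$ be the $A$-span of the $g(\ep-\be)h^{-\be}$ with $g\in W_p$.
\msn
{\bf Lemma~1.4.} {\it The $\Ft_\ga$ form an exhaustive filtration of $\Mt$ by coherent $\OO_A$-modules, and $\nabla_h\Ft_\ga\subset\Om_Y^1\otimes\Ft_{\ga+1}$. We have $\Ft_\ga\subset\Pt_\ga$, with equality outside $\Sigma$. Moreover $\Mt/\Ft_\ga$ is flat over $A$, and $\Ft_\ga/\ep\Ft_\ga=F_\ga$.}
\msn
{\it Proof.} Any section of $\OO_Y(*Z)[s]h^s/V^\be$ is killed by a product of factors $s+\lambda$ with $\lambda<\be$. These become units of $A$ for $s=\ep-\be$, so the filtration is exhaustive. The compatibility with $\nabla_h$ holds because $V^\be$ is a $\D_Y$-module and a vector field raises $\deg_s$ by at most one. Coherence and the comparison with $\Pt$ follow from (1.3.1).
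\sk
By the first sentence of the proof, $s+\be$ is injective on the quotient by $V^\be$. So if $g\in W_p$ and $g(-\be)=0$, then $g\in(s+\be)W_{p-1}$. Since $A=\C+\ep A$, we get $\Ft_\ga\cap\ep\Mt=\ep\Ft_\ga$. With (1.3)(c) this gives the last assertion. Lemma~(1.4) is proved.
\bs\bs
\vbox{\centerline{\bf 2. Logarithmic complexes}
\bsn
In this section we define $e_Z$, and estimate it in the holonomic case. We work on an affine chart of $Y$ with coordinates $y_1,\dots,y_m$ and equation $h$.}
\msn
{\bf 2.1.~Induced complexes} (see \cite{ind}, and \cite{BaSa} for the logarithmic case). Consider subcomplexes of $\Om_Y^{\bullet}(*Z)[s]h^s$ whose terms are $\OO_Y[s]$-submodules. They are stable under the product with regular 1-forms, by the Leibniz rule. If $\G$ is a quotient of two of them, then $\G_\D:=\G\otimes_{\OO_Y}\D_Y$ is a complex of right $\D_Y[s]$-modules with differential
$$\om\otimes Q\mapsto\ddd\om\otimes Q+\hbox{$\sum$}_i\,(\ddd y_i\wedge\om)\otimes\dd_{y_i}Q.\leqno(2.1.1)$$
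This construction is exact, and $\G_\D\Lo_{\D_Y}\OO_Y=\G$. The complex induced by $\Om_Y^{\bullet}(*Z)[s]h^s$ itself has cohomology only in degree $m$, equal to $\Om_Y^m(*Z)[s]h^s$.
\sk
We filter $\D_Y[s]$ by the order, giving $s$ order $0$. A coherent module $\Nc$ then has a characteristic variety ${\rm Ch}\,\Nc\subset T^*Y{\times}\C$, and (see \cite[Appendix IV]{Bj})
$${\mathcal E}xt^k_{\D_Y[s]}(\Nc,\D_Y[s])=0\q\hbox{for}\q k<{\rm codim}\,{\rm Ch}\,\Nc.\leqno(2.1.2)$$
\msn
{\bf 2.2.~The invariant $e_Z$.} Put $\Lc:=\Om_Y^{\bullet}(\log Z)[s]h^{s+1}$, and
$$\K^i:=\Ker\bigl(\Hc^i\Lc_\D\to\Hc^i(\Om_Y^{\bullet}(*Z)[s]h^s)_\D\bigr).$$
So $\K^i=\Hc^i\Lc_\D$ for $i<m$. Let $I\subset\D_Y[s]$ be the annihilator of $h^s$. Let $I_1\subset I$ be the left ideal generated by the $\theta-s\,\theta(h)/h$ with $\theta$ logarithmic; it contains all elements of $I$ of order at most one. Transposing (2.1.1) in the top degree to left modules, we get
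$$\Hc^m\Lc_\D\cong\D_Y[s]/I_1,\q\K^m\cong I/I_1.\leqno(2.2.1)$$
\sk
The substitution $t:s\mapsto s+1$, applied also to $h^s$, maps $\Lc$ isomorphically onto the subcomplex $h\Lc$. The union of the $t^{-N}\Lc$ is $\Om_Y^{\bullet}(*Z)[s]h^s$, and $\K^i$ is coherent. So $t$ is nilpotent on $\K^i$, and the numbers $e_i$ of the introduction are finite. (The empty set has infinite codimension.) Multiplying $h$ by a unit $v$ twists these modules by the automorphism $\theta\mapsto\theta+s\,\theta(v)/v$ of $\D_Y[s]$, which preserves symbols. Hence the $e_i$ do not depend on $h$.
\msn
{\bf 2.3.~The holonomic case.} The homotopy argument for (b) below goes back to \cite{CNM}.
\msn
{\bf Proposition~2.3.} {\it Assume $Z$ is holonomic.
\sk\noindent
{\rm(a)} If $I\otimes_{\C[s]}\C(s)$ is locally generated in order at most $\ell$, then $e_Z\les\ell-1$.
\sk\noindent
{\rm(b)} If $Z$ is strongly Euler-homogeneous, then the cohomology of $(\Lc/t\Lc)_\D$ is killed by a nonzero polynomial in $s$, and $e_Z=0$.}
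\msn
{\it Proof.} Filter $\Lc^i\otimes\D_Y$ by the order shifted by $i$. The graded differential is the product with $\sum\zeta_i\,\ddd y_i$, where $\zeta_i$ is the symbol of $\dd_{y_i}$. The contraction with a logarithmic vector field $\theta$ preserves $\Lc$, and is a homotopy from the symbol of $\theta$ to zero. So the cohomology of $\Lc_\D$, and likewise that of $(\Lc/t\Lc)_\D$, has characteristic variety in $\Lambda{\times}\C$. This set has codimension $m$. Hence $e_i=0$ for $i<m$, and
$$e_Z\les e\q\hbox{if}\q t^e\K^m\otimes_{\C[s]}\C(s)=0.\leqno(2.3.1)$$
\sk
For (a), put $e=\ell-1$. Under (2.2.1), $t^e$ sends $Q(s)$ to $Q(s+e)h^e$. Since $h\dd_{y_i}-s\,\dd_{y_i}(h)\in I_1$, the operator $\dd^ah^e$ is congruent modulo $I_1$ to an element of $\OO_Y[s]h^{e-|a|}$ for $|a|\les e$. So if $Q\in I$ has order at most $e+1$, then $Q(s+e)h^e$ is congruent to an element of $I$ of order at most one, hence to zero. Now (2.3.1) gives (a).
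\sk
For (b), put $\G:=(\Lc/t\Lc)\otimes_{\C[s]}\C(s)$, and suppose that $\G_\D$ is not acyclic. Its cohomology modules are holonomic over the field $\C(s)$. Their characteristic varieties are unions of components of $\Lambda$, so they are defined over $\C$. Take an irreducible component $T\subset Z$ of the union of their supports. Near a general point $y\in T(\C)$, they are direct images of vector bundles with connection on $T$, not all zero. Hence the derived fiber of $\G_\D$ at $y$ is nonzero.
\sk
Up to shift this fiber is $\G_\D\Lo_{\D_Y}\check C$, where $\check C$ is the \v Cech complex computing the local cohomology of $\OO_{Y,y}$. So it is the total \v Cech complex of $\G_y$. Choose $\xi$ with $\xi(y)=0$ and $\xi h=h$. The Lie derivative along $\xi$ is homotopic to zero on this complex, by Cartan's formula. On the other hand, it acts as $s+1+L_\xi$ on the terms
$$H^a_y\bigl(\Om_Y^i(\log Z)/h\Om_Y^i(\log Z)\bigr)\otimes_\C\C(s)$$
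of a spectral sequence converging to its cohomology. Each $H^a_y$ here is the union of the finite-dimensional annihilators of the powers of the maximal ideal. These are stable by $L_\xi$ because $\xi(y)=0$. So $s+1+L_\xi$ is bijective, and the fiber is zero. This contradiction proves the first assertion of (b).
\sk
It follows that $t$ is injective on $\K^m\otimes_{\C[s]}\C(s)$. As $t$ is nilpotent, this module vanishes, and $e_Z=0$ by (2.3.1). Proposition~(2.3) is proved.
\msn
{\bf Remark~2.3.} Let $a=xy+z^3+w^3$ and $b=zw+x^3+y^3$. The germ $\{v_1a+v_2b=0\}$ at $0\in\C^6$ has the Euler field $v_1\dd_{v_1}+v_2\dd_{v_2}$. By the Morse lemma, its other singular points have local equation $xy+zw$ or $xy+z^3+w^3+vzw$. So it is holonomic and strongly Euler-homogeneous. It is not positively weighted homogeneous, since one component of its singular locus is the cusp singularity $\{a=b=0\}\subset\C^4$.
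\bs\bs
\vbox{\centerline{\bf 3. Proofs of the degeneration theorems}
\bsn
In this section we prove Theorems 1 and 2 by studying morphisms into the induced complex of $\Pt/\Ft$.}
\msn
{\bf 3.1.~The target complex.} Take a copy of $\D_Y\otimes_\C A$ for each local equation. For $h'=vh$, identify the vector field $\theta$ in the copy for $h'$ with $\theta-\ep\,\theta(v)/v$ in the copy for $h$. This gives a sheaf of rings $\D$ on $Y$ with $\D/\ep\D=\D_Y$.
\sk
With $\nabla_h$ in place of $\ddd$, formula (2.1.1) is independent of $h$. So the subquotients $\G$ of $\DR(\Mt)$ used below give global complexes $\G_\D=\G\otimes_{\OO_A}\D$ of right $\D$-modules. If the terms of $\G$ are flat over $A$, then
$$\G_\D\Lo_\D\OO_Y=\G/\ep\G.\leqno(3.1.1)$$
Fix $\al$, and put
$$\B:=\bigl(\DR_\al(\Pt)/\DR_\al(\Ft)\bigr)_\D.$$
We write $\Hom$ and $\Ext$ for the global groups in the derived category of right $\D$-modules. A coherent $\D$-module $\Nc$ has {\it grade} $>i$ if $\RHom_\D(\Nc,\D)\in D^{>i}$.
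\msn
{\bf Proposition~3.1.} {\it We have $\B\in D^{\ges c}$. If $\Nc$ has grade $>i$, then $\Ext^i(\Nc,\B)=0$.}
\msn
{\it Proof.} We first show that
$$\B\Lo_\D\E\in D^{\ges0}\q\hbox{for any left $\D$-module $\E$}.\leqno(3.1.2)$$
The complex $\widetilde\G_\ga:=\DR_\ga(\Ft)/\DR_{\ga-1}(\Ft)$ is $\OO_A$-linear. It is a perfect complex on the regular scheme $Y{\times}\,{\rm Spec}\,A$, and its derived restriction to $\ep=0$ is $\G_\ga$ by Lemma~(1.4). This scheme is proper over $A$, so all its closed points lie over $\ep=0$. By (1.3)(b) and Nakayama's lemma, the dual of $\widetilde\G_\ga$ is in $D^{\les0}$. Hence
$$(\widetilde\G_\ga)_\D\Lo_\D\E=\widetilde\G_\ga\Lo_{\OO_A}\E\in D^{\ges0}.$$
Now consider the exact sequence
$$0\to\B\to\bigl(\DR(\Mt)/\DR_\al(\Ft)\bigr)_\D\to\bigl(\DR(\Mt)/\DR_\al(\Pt)\bigr)_\D\to0.$$
The middle term is an increasing union of iterated extensions of the $(\widetilde\G_\ga)_\D$, so its derived tensor product with $\E$ is in $D^{\ges0}$. The last term is a quotient of two complexes of flat modules in nonnegative degrees, so its product is in $D^{\ges-1}$. This proves (3.1.2).
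\sk
Since $\B$ is supported on $\Sigma$, we have $\B=\B\Lo_\D{\mathbf R}\Gamma_\Sigma\D$. Here ${\mathbf R}\Gamma_\Sigma\D\in D^{\ges c}$, because $\D$ is locally free over $\OO_Y$. So (3.1.2) gives the first assertion. It also gives
$$\RHom_\D(\Nc,\B)=\B\Lo_\D\RHom_\D(\Nc,\D)\in D^{>i},$$
and the second assertion follows by taking hypercohomology. Proposition~(3.1) is proved.
\msn
{\bf 3.2.~Morphisms from logarithmic complexes.} Put
$$\Lc_\ga:=\Om_Y^{\bullet}(\log Z)f^{1-\ga}\subset\DR(\M),\q\Lt_\ga:=(\Lc_\ga\otimes_\C A)_\D.$$
For $\ga>0$, the definition of logarithmic forms gives
$$\Lc_\ga^i=\{\om\in\Om_Y^i\otimes P_\ga\mid\ddd\om\in\Om_Y^{i+1}\otimes P_\ga\}.\leqno(3.2.1)$$
\msn
{\bf Proposition~3.2.} {\it The restriction $\Hom(\Lt_{\ga+e_Z},\B)\to\Hom(\Lt_\ga,\B)$ is zero for every $\ga$.}
\msn
{\it Proof.} Let $\Nc_\ga$ be the image of $\Hc^m\Lt_\ga$ in $\Hc^m\DR(\Mt)_\D$. Let $\Cc_\ga$ be the kernel of the surjection of complexes $\Lt_\ga\to\Nc_\ga[-m]$. Locally $\Lt_\ga$ is obtained from $\Lc_\D$ by the flat base change $\C[s]\to A$, $s\mapsto\ep-\ga$. This turns $\K^i$ into $\Hc^i\Cc_\ga$, and $t^e\K^i$ into the image of $\Hc^i\Cc_{\ga-e}\to\Hc^i\Cc_\ga$. We claim that
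$$\Ext^m(\Nc_\ga,\B)=0.\leqno(3.2.2)$$
\sk
The quotient $\Nc_\ga/\Nc_{\ga-1}$ is locally a base change of $\D_Y[s]h^s/\D_Y[s]h^{s+1}$. The latter is holonomic over $\D_Y$ and is killed by the Bernstein-Sato polynomial, see \cite{Ka}. So the quotient has grade $>m$ by (2.1.2). By Proposition~(3.1), the restrictions $\Ext^m(\Nc_\ga,\B)\to\Ext^m(\Nc_{\ga-1},\B)$ are injective. It is thus enough to show that their direct limit for $\ga\to-\infty$ is zero.
\sk
The limit of the $\Ext^k(\Cc_\ga,\B)$ is zero for all $k$, since $t$ is nilpotent on the $\K^i$. The same holds for the $\Ext^k(\Lt_\ga,\B)$. Indeed, it suffices to check this for single terms of the two complexes, and
$$\varinjlim_N\,\Ext^k(\Lt^i_{\ga-N},\B^l)=\Ext^k_{\OO_A}\bigl(\Lc^i_\ga\otimes_\C A,\ \B^l(*Z)\bigr)=0,$$
because $\B^l$ is quasi-coherent and supported on $Z$. The long exact sequence now gives (3.2.2).
\sk
By (3.2.2), $\Hom(\Lt_\ga,\B)$ injects into $\Hom(\Cc_\ga,\B)$. The canonical truncations define a finite filtration on the latter group, compatible with the restrictions. Its $i$-th graded piece is a subquotient of $\Ext^i(\Hc^i\Cc_\ga,\B)$. The map $\Hc^i\Cc_{\ga-e_i}\to\Hc^i\Cc_\ga$ has image of grade $>i$, by the definition of $e_i$ and (2.1.2). By Proposition~(3.1), lowering $\ga$ by $e_i$ therefore induces zero on the $i$-th graded piece. Applying this to each piece in turn proves Proposition~(3.2).
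\msn
{\bf 3.3.~Proof of Theorem~1.} Since $E_1^{j-1}=0$ for $j\les c$, we may assume $j>c$. Let $\ga>0$, and take $\al:=\ga+e_Z-c+1$. For $i\ges c-1$ we have $\Lc^i_{\ga+e_Z}\subset\Om_Y^i\otimes P_{\al+i}$. These inclusions give a morphism of complexes
$$\Lt_{\ga+e_Z}^{\ges c-1}\to\B,$$
where the superscript means that the terms of degree $<c-1$ are dropped. Dropping them does not change $\Hom(\,\cdot\,,\B)$, because $\B\in D^{\ges c}$. By Proposition~(3.2), the restriction of this morphism to $\Lt_\ga^{\ges c-1}$ is zero in the derived category. Using (3.1.1) and Lemma~(1.4), we conclude that
$$\Lc_\ga^{\ges c-1}\to\DR_\al(P)/\DR_\al(F)\leqno(3.3.1)$$
is zero in the derived category of sheaves on $Y$.
\sk
Let $\om\in\Gamma(Y,\Om_Y^{j-1}\otimes P_\ga)$ be closed. It is a cocycle of the source of (3.3.1), by (3.2.1). So its class in $\HH^{j-1}(Y,\DR_\al(P))$ comes from $\HH^{j-1}(Y,\DR_\al(F))$. If $\om$ is exact in $\Gamma(Y,\DR(\M))$, this class vanishes by (1.3)(a). By (1.2.1), $\om$ then has a primitive with coefficients in $P_{\al+j-2}$. This is (1.2.2) for $r=j-c+e_Z$, and (1) follows. Since $n-c=\sigma+1$, Theorem~1 is proved.
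\msn
{\bf Remark~3.3.} The same argument bounds the gap between the Hodge and pole order filtrations. With the usual decreasing indices, we get $F^p\subset P^p\subset F^{p-(j-c+e_Z)}$ on the cohomology of degree $j-1$ of the Milnor fiber, for $j\ges c$.
\msn
{\bf 3.4.~Proof of Theorem~2.} By Theorem~1 and Proposition~(2.3), only the almost degeneration in (b) remains. Specialize Proposition~(2.3)(b) at $s=-\ga$, and apply $\Lo_{\D_Y}\OO_Y$. We find that $\Lc_{\ga-1}\to\Lc_\ga$ is a quasi-isomorphism for $\ga\gg0$. By Serre's vanishing theorem, the same holds for the complexes of global sections.
\sk
For $j\ges2$, Lemma~(1.2) and (3.2.1) identify $uH^j(K)$ with the direct sum of the $H^{j-1}\Gamma(Y,\Lc_\ga)$ over all positive $\ga\in\frac1d\Z$. Hence $u$ is bijective on $uH^j(K)$ in large degrees. By (1.1.2), $E_2^j$ vanishes in large degrees. Since $E_1^j=0$ for $j<2$, Theorem~2 is proved.
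\bs\bs
\vbox{\centerline{\bf 4. Optimality}
\bsn
In this section we construct exact forms all of whose primitives have large poles, and deduce Theorem~3.}
\msn
{\bf 4.1.~The basic example.} Let $m\ges3$. Put $r:=m-2$, $N:=m+1$, $M:=rN$, and
$$f:=pq,\q p:=x_1^N+\cdots+x_m^N,\q q:=x_0^M+x_1^M.$$
Then $Z$ is reduced and $c=2$. At $(1:0:\cdots:0)$ it has the local equation $p$. At a point with $x_0=x_1=0$ it has the equation $q$ or $pq$, and in the second case $x_0,x_1,p$ are part of a coordinate system. Elsewhere it has normal crossings. So $Z$ is locally positively weighted homogeneous.
\msn
{\bf Proposition~4.1.} {\it For this $f$, the differential $\ddd_{n-2}:E_{n-2}^{n-1}\to E_{n-2}^n$ is nonzero.}
\msn
{\it Proof.} The later differentials vanish by Theorem~2. So it suffices to show that (1.2.2) fails for $j=n$ and $r=n-3$. Put
$$\ga:=1+\tfrac1N,\q\lambda:=\ga+r=\tfrac{m(N-1)}N,\q\phi:=x_0^rq^{-1/N}.$$
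Then
$$\ddd\phi=r\,x_0^{r-1}x_1^{M-1}q^{-\ga}(x_1\ddd x_0-x_0\ddd x_1).$$
For $0\les i\les r$, set $g_i:=x_1^{-iN}(x_1\cdots x_m)^{N-1}p^{i-\lambda}$, which has degree $0$, and
$$\psi_i:=g_i\,\iota\bigl(\tfrac{\ddd x_1}{x_1}\wedge\cdots\wedge\tfrac{\ddd x_m}{x_m}\bigr),\q\chi_i:=g_i\,\iota\bigl(\tfrac{\ddd x_2}{x_2}\wedge\cdots\wedge\tfrac{\ddd x_m}{x_m}\bigr).$$
These forms come from $\PP^{m-1}$, so the $\psi_i$ are closed. Computing on $x_m=1$, we get
$$\ddd\chi_i=N(\lambda-i)\,\psi_{i-1}+(iN-N+1)\,\psi_i\q(1\les i\les r).\leqno(4.1.1)$$
The factor $x_1^{M-1}$ cancels the poles of $\ddd\phi\wedge\psi_i$ and $\ddd\phi\wedge\chi_i$ along $x_1=0$. So these forms belong to $\Gamma(Y,\DR(\M))$ with $\be=1/N$, and so does $\phi\psi_0$. By (4.1.1), the form
$$\om:=\ddd\phi\wedge\psi_r\in\Gamma(Y,\Om_Y^m\otimes P_\ga)$$
is cohomologous to a multiple of $\ddd(\phi\psi_0)$. Hence it is exact.
\sk
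Suppose that $\om=\ddd\eta$, where $\eta$ has coefficients in $P_{\ga+r-1}=P_{\lambda-1}$. On $x_0=1$ we have $\eta=\eta_0f^{1-\lambda}$ with $\eta_0$ a polynomial form. Multiplying $x_1,\dots,x_m$ by $N$-th roots of unity fixes $p$ and $q$. So we may assume that $\eta_0$ transforms by the same character as $f^\ga\om$. Then $\eta_0$ is a linear combination of forms
$$x^a\,\hbox{$\bigwedge$}_{i\ne k}\,\ddd x_i/x_i\q\hbox{with}\q a_i>0,\q a_i\equiv-1\ ({\rm mod}\ N)\q(1\les i\les m).$$
In particular $|a|\ges N\lambda$. Substitute $(x_1,\dots,x_m)=(z,zy_2,\dots,zy_m)$, so that $q=1+z^M$ and $p=z^Np_1$ with $p_1:=1+\sum y_i^N$. Write $\eta=\eta'+\ddd z\wedge\eta''$ with $\eta',\eta''$ free of $\ddd z$. Then $q^{\lambda-1}\eta'$ is a polynomial in $z$ vanishing at $z=0$, and
$$\dd_z\eta'-\ddd_y\eta''=(\dd_z\phi)\,\psi_r.\leqno(4.1.2)$$
\sk
Let $\tau:=\bigwedge_{i=2}^m\ddd y_i/y_i$. For $a_2,\dots,a_m$ as above and $\nu\in\frac1N+\Z$, define the regularized Dirichlet integral
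$$J(y^ap_1^{-\nu}\tau):=\Gamma\bigl(\nu-\hbox{$\sum$}_{i\ges2}\,\tfrac{a_i}N\bigr)\,\Gamma(\nu)^{-1}\,\hbox{$\prod$}_{i\ges2}\,\Gamma\bigl(\tfrac{a_i}N\bigr).$$
The first argument is congruent to $m/N$ modulo $\Z$, so this number is finite and nonzero. The functional equation of $\Gamma$ shows that $J$ is compatible with $p_1\cdot p_1^{-\nu-1}=p_1^{-\nu}$, and that it kills $y_k\dd_{y_k}(y^ap_1^{-\nu})\,\tau$. Apply $J$ to (4.1.2), and integrate from $z=0$. We get
$$q^{1-\lambda}g(z)=J(\psi_r)\,(q^{-1/N}-1),\q J(\psi_r)\ne0,$$
with $g$ a polynomial. Since $\lambda\in\frac1N+\Z$, this makes $(1+z^M)^{1/N}$ a rational function, which is absurd. Proposition~(4.1) is proved.
\msn
{\bf 4.2.~Proof of Theorem~3.} Assume first $c=2$ and $j=n$. For $n\ges4$ we use Proposition~(4.1). For $n=3$ we take $f=x_0x_1x_2$. Here $\ddd_1\ne0$, since $E_1$ is infinite-dimensional and $E_2$ is not.
\sk
Let $w$ be a new variable. The complex $K$ of $f+w^d$ is the tensor product over $\C[u]$ of those of $f$ and $w^d$. The latter is quasi-isomorphic to $\C[u]^{d-1}[-1]$. So passing to $f+w^d$ raises each of $n,c,j$ by one, and preserves the order of the torsion. Next, if $f$ is viewed as a polynomial of one more variable, its old complex $K$ is a direct factor of the new one, and $c$ is unchanged. Both operations preserve reduced, locally positively weighted homogeneous hypersurfaces.
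\sk
Start with the example in $j-c+2$ variables. Apply the first operation $c-2$ times and the second $n-j$ times. The resulting hypersurface has $u^{j-c-1}T^j\ne0$, while $u^{j-c}T^j=0$ by Theorems 1 and 2. By (1.1.1), this proves Theorem~3.

\end{document}
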